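# On the classical limit of Bohmian mechanics for superpositions of many wave packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many semiclassical wave packets can be superposed before Bohmian trajectories cease to be Newtonian. For $M$ packets with independent random centers and phases in dimension $n\ge2$, the trajectories become Newtonian if and only if $M\varepsilon^{(n-1)/2}\to0$. At the threshold, for non-focusing potentials, they converge to a jump process of Boltzmann type. Above it, as long as $M\varepsilon^{n/2}\to0$, they converge to the streamlines of the mean velocity field of the classical ensemble.

## 1. Introduction

In Bohmian mechanics particles have trajectories, so the classical limit is a question about curves. For which wave functions do the trajectories approach solutions of Newton's equation, and what do they approach otherwise? Dürr and Römer [7] proved convergence to the Newtonian trajectory, uniformly in time and in probability, for a single Hagedorn wave packet [9]. Markowich, Paul and Sparber [12] obtained convergence in measure of positions and velocities for a packet with a more general profile. Figalli, Klein, Markowich and Sparber [8] proved convergence for WKB states up to the first caustic, and showed that it generally fails afterwards.

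In these positive results the classical ensemble has one velocity at each point. A general ensemble has many. Its trajectories cross, which Bohmian trajectories cannot do, and this is the obstacle discussed in [1]. We know of no earlier result that identifies the limit of the Bohmian trajectories, in more than one dimension, when the ensemble has a density on phase space. We treat such ensembles here. One and the same ensemble turns out to have three kinds of classical limit, with a sharp threshold between them.

In macroscopic units the wave function on configuration space $\mathbb R^n$ solves
$$i\varepsilon\,\partial_t\Psi=-\tfrac{\varepsilon^2}{2}\Delta\Psi+V\Psi .\tag{1}$$
The configuration obeys
$$\dot X(t)=v(t,X(t)),\qquad v=\varepsilon\,\mathrm{Im}\frac{\nabla\Psi}{\Psi},\tag{2}$$
and $X(0)$ has density $|\Psi(0,\cdot)|^2/\|\Psi\|^2$. Let $\psi_z$ be a wave packet of width $\sqrt\varepsilon$ that starts at the phase space point $z$. We consider
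$$\Psi=\frac1{\sqrt M}\sum_{j=1}^M e^{i\theta_j}\psi_{z_j},\tag{3}$$
where $M=M(\varepsilon)$ and the centers $z_j$ are drawn independently from a phase space density $f_0$. Two numbers govern the motion:
$$\lambda_\varepsilon=M\varepsilon^{(n-1)/2},\qquad \delta_\varepsilon=M\varepsilon^{n/2}.$$
Up to constants, each packet passes through $\lambda_\varepsilon$ others per unit time, and the packets fill a fraction $\delta_\varepsilon$ of space. The packets do not interact, since (1) is linear. The Bohmian particle, however, can be handed from one to another when they meet.

For $\delta_\varepsilon\to0$ and arbitrary phases we prove the following.

- If $\lambda_\varepsilon\to0$, the particle follows one Newtonian trajectory within a distance $O(\sqrt\varepsilon)$.
- If $\lambda_\varepsilon\to\lambda\in(0,\infty)$, it switches between Newtonian trajectories at random times, according to an explicit law. This part needs a non-focusing condition on $V$.
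- If $\lambda_\varepsilon\to\infty$, its motion is again deterministic but not Newtonian. It follows the mean velocity field of the classical ensemble.

For random phases we also show, with no upper bound on $M$, that the limit is Newtonian only if $\lambda_\varepsilon\to0$.

Several ideas come from earlier work. That two crossing packets exchange their particles is well known; see Bell [2] and [14]. Naaman-Marom, Erez and Vaidman [13] describe the exchange by a weighted average of the two packet velocities. The conservation of the mass behind a particle in one dimension is the quantile rule [5]. We bound events by the expected variation of functions along the trajectory, as Teufel and Tumulka do [16]. The scaling at the threshold is the Boltzmann–Grad scaling of the Lorentz gas [4, 15].

Section 2 gives the setup and defines the limit process. Section 3 states the main theorem. Section 4 discusses velocities and dense superpositions. Section 5 contains the proofs.

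## 2. Mathematical framework

Throughout, $n\ge2$, $r=\sqrt\varepsilon$, $p=-i\varepsilon\nabla$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Constants $C$ may depend on $V$, $f_0$, the profile $\varphi$ below, the length of the time interval and $\lambda$. Further dependence is shown by subscripts. No constant depends on $\varepsilon$, $M$ or the phases.

**Definition 1.** A potential $V\in C^\infty(\mathbb R^n,\mathbb R)$ is *admissible* if it is bounded below and its derivatives of order at least two are bounded. It is *non-focusing on* $[0,T]$ if the following holds for every $t\in[0,T]$, every $x$ and every Newtonian trajectory $a$. For almost every $\eta$, the Newtonian trajectory with data $(x,\eta)$ at time $t$ does not meet $a$ at any time $t'\in[0,T]\setminus\{t\}$.

Non-focusing holds if the derivative of the position at time $t'\ne t$ with respect to $\eta$ always has rank at least two. Indeed, the pairs $(t',\eta)$ at which a meeting occurs then lie locally in a manifold of dimension $n-1$. By Sturm comparison the rank is $n$ if $D^2V\le\kappa^2$ and $\kappa T<\pi$. So every admissible potential is non-focusing for small $T$, and $V=0$ is non-focusing for all $T$.

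**The classical ensemble.** Let $(a_z(t),\eta_z(t))$ solve $\dot a=\eta$, $\dot\eta=-\nabla V(a)$ with initial value $z$. Fix a probability density $f_0\in C^1_c(\mathbb R^{2n})$ and let $f_t$ be its image under this flow. Put
$$\rho_t(x)=\int f_t(x,\eta)\,d\eta,\qquad u_t(x)=\frac1{\rho_t(x)}\int\eta\,f_t(x,\eta)\,d\eta ,$$
with $u=0$ where $\rho=0$. The field $u$ is bounded on bounded time intervals and is $C^1$ on $\{\rho>0\}$. The *streamline* $Y(t,x)$ is the solution of $\dot Y=u_t(Y)$, $Y(0)=x$, within $\{\rho>0\}$.

We use the following case of [16, Theorem 1]; see also [3]. Let $(j^0,j)$ be a $C^1$ solution of $\partial_tj^0+\operatorname{div}j=0$, where $j^0(t,\cdot)$ is a probability density and $j=0$ where $j^0=0$. Suppose $|j|$ and $|(\partial_t+\frac{j}{j^0}\cdot\nabla)j^0|$ are integrable over $\{j^0>0,\ 0\le t\le T\}$. Then almost every integral curve of $j/j^0$ exists up to time $T$ within $\{j^0>0\}$, and the flow transports $j^0$. The last property is called equivariance. The result applies to $(\rho,\rho u)$ and to the currents of the Schwartz class wave functions below.

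**Wave packets.** Fix $\varphi\in\mathcal S(\mathbb R^n)$ with $\|\varphi\|=1$. Every Hagedorn packet has such a profile. Let $S_z(t)=\int_0^t(\frac12|\eta_z|^2-V(a_z))\,ds$ and
$$\psi_z(t,x)=r^{-n/2}\,\varphi^\varepsilon_z\Big(t,\frac{x-a_z(t)}r\Big)e^{i\Theta_z},\qquad \varepsilon\Theta_z=S_z(t)+\eta_z(t)\cdot(x-a_z(t)).$$
This solves (1) exactly if $\varphi_z^\varepsilon(0)=\varphi$ and
$$i\partial_t\varphi^\varepsilon_z=-\tfrac12\Delta\varphi_z^\varepsilon+V^\varepsilon_z\varphi_z^\varepsilon,\qquad \varepsilon V_z^\varepsilon(t,\xi)=V(a_z+r\xi)-V(a_z)-r\nabla V(a_z)\cdot\xi .$$
Let $\varphi_z$ solve the same problem with $\frac12\xi\cdot D^2V(a_z)\xi$ in place of $V_z^\varepsilon$. Uniformly for $t\le T$ and $z\in\operatorname{supp}f_0$,
$$\varphi_z=O(1),\qquad \varphi_z^\varepsilon-\varphi_z=O(r)\qquad\text{in every Schwartz seminorm.}\tag{4}$$
This is standard (cf. [6]). Since $|\nabla V_z^\varepsilon|\le C|\xi|$ and the higher derivatives are uniformly bounded, commuting $\xi^\alpha\partial^\beta$ through the equation gives a Gronwall bound for $\sum_{|\alpha|+|\beta|\le k}\|\xi^\alpha\partial^\beta\,\cdot\,\|$. The difference solves the same equation with a source that is $O(r)$ in each of these norms. The same argument shows that $\varphi_z(t)\in\mathcal S$ is continuous in $(t,z)$.

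The density and the Bohmian velocity field inside a packet are
$$g_z=|\varphi_z|^2,\qquad w_z=\mathrm{Im}(\nabla\varphi_z/\varphi_z).$$

In (3) the phases are arbitrary random variables, which may depend on the centers. We write $\mathbb P$ for the joint law of the centers, the phases and $X$. If $\Psi=0$, an event whose probability will tend to zero, we set $X=0$.

**The exchange process.** Consider two packets with densities $g,g'$ and velocities $\eta\ne\eta'$. Primes refer to the second packet. Let $\omega=(\eta-\eta')/|\eta-\eta'|$, and let $b\perp\omega$ be the transversal offset of the second center from the first, in units of $r$. Put
$$F(\xi)=\int_{-\infty}^0g(\xi+\sigma\omega)\,d\sigma,\qquad m(\xi)=\int_{\mathbb R}g(\xi+\sigma\omega)\,d\sigma ,$$
and define $F',m'$ from $g'$ with the same $\omega$.

**Definition 2.** The *exchange rule* moves a particle at the point $\xi$ of the first packet as follows.

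- If $F(\xi)>m'(\xi-b)$, it *stays*. It moves to the point $\xi^+\in\xi+\mathbb R\omega$ with $F(\xi^+)=F(\xi)-m'(\xi-b)$.
- If $F(\xi)<m'(\xi-b)$, it *switches*. It moves to the point $\xi^+\in\xi-b+\mathbb R\omega$ of the second packet with $F'(\xi^+)=F(\xi)$.

On each line parallel to $\omega$ the packets change order, and the rule conserves the total mass behind the particle. Seen from the second packet, with $(\omega,b)$ replaced by $(-\omega,-b)$, it conserves the mass ahead, which is the same condition. Hence the rule is defined almost everywhere and preserves the measure $g\,d\xi\oplus g'\,d\xi$ on the two packets.

**Definition 3.** For $\lambda,R>0$ the *$R$-process* is the following Markov process with state $(z,\xi)$. Its initial law is $f_0(z)|\varphi(\xi)|^2\,dz\,d\xi$. Between encounters $z$ is constant and $\dot\xi=w_z(t,\xi)$. Encounters occur at the rate
$$\lambda\,f_t(a_z(t),\eta')\,|\eta_z(t)-\eta'|\,d\eta'\,db,\qquad b\perp\omega,\ |b|<R .\tag{5}$$
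The partner is the packet that is at $(a_z(t),\eta')$ at time $t$, and the exchange rule is applied. The *path* of the process is $Z^R(t)=a_{z(t)}(t)$.

For $\rho_{t_0}(x_0)>0$, the *frozen $R$-process* at $(t_0,x_0)$ has state $(\eta,\xi)$. The velocity $\eta$ labels the packet that is at $(x_0,\eta)$ at time $t_0$, and this packet has a fixed density $g_\eta$. There is no drift, and the rate is $f_{t_0}(x_0,\eta')|\eta-\eta'|\,d\eta'\,db$ on $|b|<R$. The initial law is
$$\pi=\rho_{t_0}(x_0)^{-1}f_{t_0}(x_0,\eta)\,g_\eta(\xi)\,d\eta\,d\xi ,$$
and the path is $Z^R(s)=\int_0^s\eta$.

Let $W(b)=\langle b\rangle^{-n}$, which is integrable over $\omega^\perp$. On a fixed time interval, let $G_L$ be the event that $g(\xi)\ge1/L$ throughout, including left limits, and that $\sum W(b)\le L$, where the sum runs over all encounters.

**Lemma 1.**

(a) *The $R$-process is almost surely well defined, and its law at time $t$ is $f_0(z)g_z(t,\xi)\,dz\,d\xi$. The frozen process is stationary.*

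(b) *For both processes, $P(G_L)\to1$ as $L\to\infty$, uniformly in $R$ and $x_0$.*

(c) *As $R\to\infty$, the law of the path of the $R$-process converges to a law $\mathbb Q_\lambda$ on $C([0,T],\mathbb R^n)$. Under $\mathbb Q_\lambda$ the path is piecewise Newtonian with finitely many velocity jumps. At least one jump occurs with positive probability.*

## 3. Bohmian trajectories of superposed wave packets

We write $a_j,\eta_j,\varphi_j,g_j,w_j$ for the objects belonging to $z_j$.

**Theorem 1.** *Let $V$ be admissible and $T>0$. Let $\Psi$ be given by (3), with arbitrary phases, and suppose $M\varepsilon^{n/2}\to0$.*

(i) *Suppose $\lambda_\varepsilon\to0$. For every $\gamma>0$ there is $L<\infty$ such that, for all small $\varepsilon$,*
$$\mathbb P\Big(\exists j:\ \max_{t\le T}|X-a_j|\le L\sqrt\varepsilon\ \text{ and }\int_0^T|\dot X-\eta_j|\,dt\le L\sqrt\varepsilon\Big)>1-\gamma .$$

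(ii) *Suppose $\lambda_\varepsilon\to\lambda\in(0,\infty)$ and $V$ is non-focusing on $[0,T]$. Then the conditional law of $X$ given $\Psi$ converges weakly to $\mathbb Q_\lambda$, in probability.*

(iii) *Suppose $\lambda_\varepsilon\to\infty$. Then the streamline through $X(0)$ exists on $[0,T]$ with probability tending to one, and*
$$\max_{t\le T}|X(t)-Y(t,X(0))|\to0\qquad\text{in probability.}$$

The proof rests on three estimates along the trajectory. The third gives an approximate conservation law for the crossing of two packets, in which the interference term cancels exactly. Put
$$\xi_j=\frac{x-a_j(t)}r,\qquad \Theta_j=\Theta_{z_j}+\theta_j,\qquad \phi_j=\varphi_j(t,\xi_j)e^{i\Theta_j}.$$
Inside probabilities and expectations involving $X$, these are evaluated at $x=X(t)$. We write $\mathbb E'[\,\cdot\,]=\mathbb E[\|\Psi\|^2\,\cdot\,]$.

**Lemma 2.** *Let $\delta_\varepsilon\le1$, $t\in[0,T]$, $L\ge1$ and $\kappa>0$.*

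(a) $\displaystyle \mathbb E'\sum_j\mathbf 1\{|\xi_j|\le L\}\,|\dot\xi_j|\le C(1+L^n\lambda_\varepsilon).$

(b) *Call $j$ isolated if $|a_k-a_j|\ge Rr$ for all $k\ne j$. For $R\ge C_L$,*
$$\mathbb E'\sum_j\mathbf 1\{g_j(\xi_j)\ge1/L,\ j\text{ isolated}\}\,|\dot\xi_j-w_j(\xi_j)|\le C_L(r+\lambda_\varepsilon/R).$$

(c) *For $j\ne k$ let $\omega,F_j,F_k$ be those of the pair $(j,k)$ at time $t$. Let $\xi^\perp$ be the component of $\xi$ orthogonal to $\omega$, and put*
$$\Lambda_{jk}=\Big(\xi_j^\perp,\ F_j(\xi_j)+F_k(\xi_k)+\frac{2r}{|\eta_j-\eta_k|}\,\mathrm{Im}(\phi_j\bar\phi_k)\Big).$$
*Then*
$$\mathbb E'\sum_{j\ne k}\mathbf 1\{|a_j-a_k|\le Rr,\ |\eta_j-\eta_k|\ge\kappa,\ |\xi_j|\le3R\}\,\Big|\frac{d\Lambda_{jk}}{dt}\Big|\le C_{R,\kappa}\,\lambda_\varepsilon(r+\delta_\varepsilon).$$

**Remark.** Averaged over $\xi$, the rate of switches from $\eta$ to $\eta'$ is the Boltzmann rate $\lambda f_t(x,\eta')|\eta-\eta'|\,\Sigma\,d\eta'$. Its cross section is
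$$\Sigma=\iint_{\omega^\perp\times\omega^\perp}\min(m(y),m'(y'))\,dy\,dy'.$$
For $n=3$, $V=0$ and $\varphi=\pi^{-3/4}e^{-|\xi|^2/2}$, this gives $\Sigma=2\pi(1+t^2)$.

## 4. What about velocities and dense superpositions?

A common way to study the classical limit is through the Bohmian measure, which is the law of $(X(t),\dot X(t))$ at a fixed time [11, 12]. It does not distinguish the three cases of Theorem 1.

**Corollary.** *Suppose $M\to\infty$ and $M\varepsilon^{n/2}\to0$. For every $t$, the conditional law of $(X(t),\dot X(t))$ given $\Psi$ converges weakly to $f_t$, in probability.*

So the Bohmian measure can converge to the classical Liouville solution at every time while the trajectories have a non-Newtonian limit. In case (iii) the instantaneous velocity is distributed as in the classical ensemble. It changes so often that only its local mean affects the path.

Theorem 1 requires the packets to be mostly disjoint. The threshold for Newtonian motion needs no such restriction. Let $\mathcal N\subset C([0,T],\mathbb R^n)$ be the closed set of all Newtonian trajectories.

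**Theorem 2.** *Let $V$ be admissible, $T>0$ and $M=M(\varepsilon)\ge1$ arbitrary. Let the phases be independent, uniformly distributed and independent of the centers. Then*
$$\operatorname{dist}(X,\mathcal N)\to0\ \text{ in probability}\qquad\Longleftrightarrow\qquad M\varepsilon^{(n-1)/2}\to0 .$$

For $N$ particles in three dimensions, with $N$ fixed, the critical number of branches is therefore $\varepsilon^{-(3N-1)/2}$.

When $M\varepsilon^{n/2}$ stays away from zero, we show that the limit is not Newtonian, but we do not identify it. The particle then spends a positive fraction of its time where three or more packets interfere. Whether the limit is still the streamline flow remains open.

## 5. Proof

### 5.1. Proof of Theorem 1

Write $\delta=\delta_\varepsilon=Mr^n$ and $q_j=\langle\xi_j\rangle^{-n-1}$. Then $\delta^{1/2}\Psi=\sum_j\phi_j^\varepsilon$ with $\phi^\varepsilon_j=\varphi_j^\varepsilon(t,\xi_j)e^{i\Theta_j}$. By (4),
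$$\phi_j=O(q_j),\qquad\phi_j^\varepsilon-\phi_j=O(rq_j),\qquad (p-\eta_j)\phi_j^\varepsilon=-ir(\nabla\varphi_j^\varepsilon)e^{i\Theta_j}=O(rq_j).\tag{6}$$

The $a_j(t)$ are independent and have a bounded density. Fix $x$ and $S\ge0$, and let $Q=\sum_k\mathbf 1\{|\xi_k|\ge S\}q_k$. For $\delta\le1$ it follows that
$$\mathbb E(Q+Q^2)\le C\delta/(1+S).\tag{7}$$
The same holds if we condition on one or two centers and omit them from the sum. Likewise $\mathbb E\int q_jq_k\,dx\le Cr^{2n}$ for $j\ne k$. Therefore
$$\mathbb E\int\Big||\Psi|^2-\delta^{-1}\sum_jg_j(\xi_j)\Big|dx\le C(r+\delta),\qquad \mathbb E'|\dot X(t)|^2\le\mathbb E\|p\Psi\|^2\le C.\tag{8}$$

We draw two consequences. First, $\mathbb E|\|\Psi\|^2-1|\to0$. So $\mathbb P$ and the measure behind $\mathbb E'$ differ by $o(1)$ in total variation, and we may use Markov's inequality with $\mathbb E'$.

Second, fix a time $t_0$. We can enlarge the probability space by an index $J$ and a point $\xi_0$ with the following properties. Given the centers and phases, $J$ is uniform and $\xi_0$ has density $g_J(t_0)$. Moreover,
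$$X(t_0)=a_J(t_0)+r\xi_0\qquad\text{with probability }1-o(1).\tag{9}$$
The other centers are independent of $(z_J,\xi_0)$ and are still independent samples from $f_0$.

**Part (i).** Take $t_0=0$ and let $\mathcal E=\int_0^T\sum_j\mathbf 1\{|\xi_j|\le L\}|\dot\xi_j|\,dt$. Suppose that (9) holds, $|\xi_0|\le L/2$ and $\mathcal E<L/2$. Then $|\xi_J|$ never reaches $L$, and $\int_0^T|\dot X-\eta_J|\,dt\le r\mathcal E$. By Lemma 2(a), this fails with probability at most
$$C/L+CL^{n-1}\lambda_\varepsilon+o(1).$$
Choose $L$ large and then $\varepsilon$ small.

For the other two parts we follow the particle on a window $t=t_0+\ell s$, $0\le s\le K$, that contains boundedly many mean free times.

- *Case A.* Under the hypotheses of (ii), let $t_0=0$, $\ell=1$, $K=T$ and $\hat X=X$. Let $Z^R$ be the path of the $R$-process.
- *Case B.* Under the hypotheses of (iii), fix any $t_0$ and $K$. Let $\ell=1/\lambda_\varepsilon$, $x_0=a_J(t_0)$ and $\hat X(s)=(X(t_0+\ell s)-x_0)/\ell$. Let $Z^R$ be the path of the frozen process at $(t_0,x_0)$.

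In both cases $\ell\lambda_\varepsilon$ is bounded, $r/\ell\to0$ and $M\to\infty$.

**Lemma 3.** *In both cases, for every $\gamma>0$ and all sufficiently large $R$, there are couplings such that*
$$\limsup_{\varepsilon\to0}\mathbb P\Big(\max_{s\le K}|\hat X(s)-Z^R(s)|>\gamma\Big)\le\gamma .$$
*In Case A, two Bohmian trajectories that are independent given $\Psi$ can be coupled in this way to two independent $R$-processes.*

**Lemma 4.** *For the frozen process at $(t_0,x_0)$,*
$$\lim_{K\to\infty}\limsup_{R\to\infty}E\,|Z^R(K)/K-u_{t_0}(x_0)|^2=0 .$$

**Part (ii).** Let $\mathcal H$ be a bounded Lipschitz function on path space. By Lemma 3 and Lemma 1(c), the first two moments of $\mathbb E[\mathcal H(X)\mid\Psi]$ converge to $\int\mathcal H\,d\mathbb Q_\lambda$ and its square. This gives convergence in probability.

**Part (iii).** Put $\tau=K/\lambda_\varepsilon$ and
$$D(t)=\Big|\frac{X(t+\tau)-X(t)}\tau-u_t(X(t))\Big| .$$
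Fix $t_0$. The point $x_0$ has density $\rho_{t_0}$, so (9) gives $u_{t_0}(X(t_0))-u_{t_0}(x_0)\to0$ in probability. Lemmas 3 and 4, with dominated convergence in $x_0$, show that $D(t_0)\to0$ in probability as first $\varepsilon\to0$ and then $K\to\infty$.

By (8), $\mathbb E'D(t)^2\le C$. Hence the convergence also holds in mean, and
$$\lim_{K\to\infty}\limsup_{\varepsilon\to0}\mathbb E'\int_0^TD(t)\,dt=0.$$
For a path $\gamma$ let $\mathcal R(\gamma)=\max_{t\le T}|\gamma(t)-\gamma(0)-\int_0^tu_s(\gamma(s))\,ds|$. Then
$$\mathcal R(X)\le\int_0^TD(t)\,dt+2\sqrt\tau\,\|\dot X\|_{L^2(0,T+\tau)} ,$$
so $\mathcal R(X)\to0$ in probability.

By (8), the laws of $X$ are tight. Any limit law $\Pi$ has the marginals $\rho_t$. Thus $\Pi$-almost every path satisfies $\rho_s(\gamma(s))>0$ for almost every $s$. The functional $\mathcal R$ is continuous at such paths, so $\mathcal R=0$ holds $\Pi$-almost surely.

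The set $U$ of points whose streamline exists on $[0,T]$ is open and has full $\rho_0$-measure. The field $u$ is $C^1$ near each such streamline, so uniqueness for ordinary differential equations gives $\gamma=Y(\cdot,\gamma(0))$ for $\Pi$-almost every $\gamma$. Since $x\mapsto Y(\cdot,x)$ is continuous on $U$, part (iii) follows. $\square$

### 5.2. Proof of Lemma 1

(a) By Liouville's theorem, the product of $f_0(z)\,dz$ with (5) equals
$$\lambda f_t(x,\eta)f_t(x,\eta')|\eta-\eta'|\,dx\,d\eta\,d\eta'\,db .$$
This is symmetric under $(\eta,\eta',b)\mapsto(\eta',\eta,-b)$. The exchange rule preserves $g\oplus g'$, so the gain and loss terms cancel for the measure $f_0g_z$. The drift transports $g_z$. Hence $f_0g_z$ solves the forward equation in Duhamel form.

The contributions of $0,1,2,\dots$ encounters to the law of the process therefore have a sum bounded by $f_0g_z$. In particular, the null sets on which the rule or the drift is undefined are avoided. The rates are bounded, so the sum has mass one and equals $f_0g_z$. The frozen case is the same.

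(b) Since $E\sum W(b)\le C$, only the lower bound on $g$ needs proof. Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $h=\chi(g/\theta)$. The probability that $g$ falls below $\theta$ is at most the initial mean of $h$ plus the expected total variation of $h$ along the process. We estimate these using (a).

The initial mean is at most $\int\min(g,2\theta)\le C\sqrt\theta$. Since $|w||\nabla g|\le2|\nabla\varphi_z|^2$, the drift contributes at most
$$C\int dt\int f_0(z)\,dz\int_{0<g_z<2\theta}\big(|\partial_tg_z|+|\nabla\varphi_z|^2\big)\,d\xi .$$
This tends to zero with $\theta$ by dominated convergence.

For the jumps, fix an encounter and a line $y+\mathbb R\omega$ with $y\perp\omega$. Let $\mu$ be the mass of $\{g<2\theta\}$ on this line. For every $N$ we have $\mu\le C_N\sqrt\theta\langle y\rangle^{-N}$. Define $\mu'$ in the same way on the partner's line $y-b+\mathbb R\omega$.

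The staying particles contribute at most $2\mu$ to the variation. They also contribute at most
$$m'\int|\omega\cdot\nabla h|\,d\sigma\le Cm'/\theta,$$
because the mass that passes any given point is at most $m'$. So they contribute at most $C(m'/\theta)^{1/4}\mu^{3/4}$. The switching particles contribute at most
$$\min(\mu,m')+\min(\mu',m)\le\sqrt{\mu m'}+\sqrt{\mu'm}.$$
Integration over $y$ and all $b$ gives $O(\theta^{1/8})$. This proves (b).

(c) We first record the stability of the rule. If $g(\xi)\ge1/L$, then $|\xi|\le C_L$. On a ball of radius $1/C_L$ around $\xi$ we have $g\ge1/(2L)$, and $w$ is $C_L$-Lipschitz there. Let $g^+$ denote the density of the packet that carries the particle after the encounter.

**(S1)** If $g(\xi)\ge1/L$ and $|b|\ge C_L$, the particle stays and $|\xi^+-\xi|\le C_LW(b)$.

**(S2)** Suppose $g(\xi)\ge1/L$, $g^+(\xi^+)\ge1/L$ and $|\tilde\xi-\xi|\le1/C_L$. Then a particle at $\tilde\xi$ makes the same choice as one at $\xi$, and
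$$|\tilde\xi^+-\xi^+|\le(1+C_LW(b))\,|\tilde\xi-\xi| .$$
Near such a configuration, $\xi^+$ also depends continuously on the data of the encounter.

To see this, note that $\omega\cdot\nabla F=g$, and that $m'(\cdot-b)$ and its gradient are bounded by $C_LW(b)$ near $\xi$. This gives (S1). For large $b$, write $\xi^+=\xi+\Delta\omega$ and differentiate the rule:
$$g(\xi^+)\nabla\Delta=\nabla F(\xi)-\nabla F(\xi^+)-\nabla m'(\xi-b).$$
The right side is bounded by $C_LW(b)$, which gives (S2) for large $b$. For $|b|\le C_L$, (S2) is the implicit function theorem, since $W(b)\ge1/C_L$ there.

We now realize all $R$-processes on one *Poisson tree*. Attach to the initial packet a Poisson process of encounters with rate (5), without restriction on $b$. Attach an independent such process to each partner, and so on. The $R$-process uses the encounters with $|b|<R$ of the packet that it currently occupies.

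Let $\Sigma_R$ be the sum of $W(b)$ over the encounters that it ignores. Then $E\Sigma_R\le C/R$. On $G_L$ we compare with the $R'$-process, for any $R'>R\ge C_L$. The distance between the two values of $\xi$ grows at rate at most $C_L$ under the drift. It grows by a factor at most $1+C_LW(b)$ at a common encounter, and by at most $C_LW(b)$ at an ignored one. So it stays below $C_L\Sigma_R$, provided $\Sigma_R$ is small enough in terms of $L$. The two processes then make the same switches. By (b), the path $Z^R$ is almost surely independent of $R$ for large $R$. This defines $\mathbb Q_\lambda$.

Finally, count the switches with $|b|<R_1$. By (a), their mean number does not depend on $R\ge R_1$, and it is positive if $R_1$ is large. Their number is dominated by a Poisson variable that does not depend on $R$. By Cauchy–Schwarz, the probability of a switch is bounded below uniformly in $R$. Every switch changes the velocity. $\square$

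### 5.3. Proof of Lemma 2

Put $\tilde\rho=\delta|\Psi|^2$ and $\tilde\jmath=\delta\,\mathrm{Re}(\bar\Psi p\Psi)$, so that $v=\tilde\jmath/\tilde\rho$. By equivariance, for nonnegative functions $h_j$,
$$\mathbb E'\sum_jh_j(t,X(t))=\frac1M\sum_j\mathbb E\int(\tilde\rho\,h_j)(t,a_j+r\xi)\,d\xi .\tag{10}$$

(a), (b) Let $Q=\sum_{k\ne j}q_k$. By (6),
$$\tilde\rho=|\varphi_j^\varepsilon|^2+O(Q+Q^2),\qquad \tilde\jmath-\tilde\rho\eta_j=r\,\mathrm{Im}(\bar\varphi_j^\varepsilon\nabla\varphi^\varepsilon_j)+O(Q+Q^2).$$
Since $\dot\xi_j=(v-\eta_j)/r$ and $\delta/r=\lambda_\varepsilon$, (10) and (7) give (a).

Where $g_j\ge1/L$, we have $|\xi_j|+|w_j|\le C_L$. By (4),
$$\tilde\rho\,|\dot\xi_j-w_j|\le C_L\big(r+(Q+Q^2)/r\big)$$
there. If $j$ is isolated and $R\ge C_L$, then $|\xi_k|\ge R/2$ for all $k\ne j$. So (7) with $S=R/2$ gives (b).

(c) We work on the set in the indicator, and constants depend on $R$ and $\kappa$. Put
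$$c=|\eta_j-\eta_k|,\qquad\bar\eta=\tfrac12(\eta_j+\eta_k),\qquad\Gamma=2\,\mathrm{Re}(\phi_j\bar\phi_k),\qquad Q=\sum_{l\ne j,k}q_l .$$
Write $\approx$ for equality up to $O(r+Q+Q^2)$. By (6),
$$\tilde\rho\approx g_j+g_k+\Gamma,\qquad\tilde\jmath\approx g_j\eta_j+g_k\eta_k+\Gamma\bar\eta .$$
Consequently
$$\tilde\jmath-\tilde\rho\eta_j\approx-c\big(g_k+\tfrac\Gamma2\big)\omega,\qquad \tilde\jmath-\tilde\rho\eta_k\approx c\big(g_j+\tfrac\Gamma2\big)\omega,\qquad \tilde\jmath-\tilde\rho\bar\eta\approx\tfrac c2(g_j-g_k)\omega .$$

Let $\mathsf D=r(\tilde\rho\,\partial_t+\tilde\jmath\cdot\nabla_x)$. The explicit time dependence of $\omega$, $F_j$, $F_k$ and the envelopes contributes only negligible terms. Since $r\partial_t\xi_j=-\eta_j$ and $\omega\cdot\nabla F_j=g_j$, we get
$$\mathsf D\xi_j^\perp\approx0,\qquad \mathsf DF_j(\xi_j)\approx-c\,g_j\big(g_k+\tfrac\Gamma2\big),\qquad \mathsf DF_k(\xi_k)\approx c\,g_k\big(g_j+\tfrac\Gamma2\big).$$

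For the phases, $\varepsilon\nabla\Theta_j=\eta_j$ and $\varepsilon\partial_t\Theta_j=-\frac12|\eta_j|^2-V(a_j)-\nabla V(a_j)\cdot(x-a_j)$. The points $x,a_j,a_k$ are within $O(r)$ of each other. Hence
$$\varepsilon\nabla(\Theta_j-\Theta_k)=c\,\omega,\qquad\varepsilon\partial_t(\Theta_j-\Theta_k)=-c\,\omega\cdot\bar\eta+O(r).$$
In the last term of $\Lambda_{jk}$ only the derivative of the phase matters, and
$$\mathsf D\Big(\frac{2r}c\,\mathrm{Im}(\phi_j\bar\phi_k)\Big)\approx\Gamma\,\omega\cdot(\tilde\jmath-\tilde\rho\bar\eta)\approx\tfrac c2\,\Gamma(g_j-g_k).$$
The three scalar terms add up to zero. Thus $\tilde\rho\,|d\Lambda_{jk}/dt|\le C(r+Q+Q^2)/r$.

The event $|a_j-a_k|\le Rr$ has probability $O(r^n)$. By (10) and (7), the expectation in (c) is at most $CMr^n(r+\delta)/r=C\lambda_\varepsilon(r+\delta)$. $\square$

### 5.4. Proof of Lemma 3

We first identify the geometry of the packets. We rescale their trajectories in the same way as $X$. An *encounter* of two packets is a maximal interval of the window during which $|a_j-a_k|<Rr$. Seen from $j$, its marks are the entrance time $s$, and the values at that time of $\eta'=\eta_k$ and $b=(a_k-a_j)^\perp/r$.

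The Poisson tree of the frozen process is defined as in Subsection 5.2. Each of its vertices carries a straight line. A partner's line has velocity $\eta'$ and meets the parent's line at the time of the encounter.

**Lemma 5.** *Fix $R$ and a depth $d$. With probability tending to one, the packets reached from $J$ by at most $d$ encounters form a tree with one encounter per edge. This tree can be coupled to the first $d$ generations of the Poisson tree, restricted to $|b|<R$, so that they are isomorphic with probability tending to one and the marks converge in probability. In Case A, two independent choices of $J$ give independent Poisson trees.*

*Proof.* Condition on $z_J$. We explore one packet at a time, by revealing all centers whose trajectories have an encounter with it. Suppose finitely many packets have been found, and that their rescaled trajectories converge in $C^1$ to distinct limit trajectories. In Case B the limits are straight lines, since the rescaled accelerations are $O(\ell)$. Let $z$ be the next packet to be explored.

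The trajectories within distance $Rr$ of $a_z$ at either end of the window have $f_0$-measure $O(r^n)=o(1/M)$. We may ignore them. Every other trajectory $z'$ that has an encounter with $z$ enters at a point
$$a_{z'}=a_z+r\big(b+\sqrt{R^2-|b|^2}\,\omega\big),\qquad\eta_{z'}=\eta' ,$$
apart from a null set of tangential entrances. By Liouville's theorem, counting entrances with multiplicity,
$$Mf_0(z')\,dz'=\ell\lambda_\varepsilon\,f_t(a_{z'},\eta')\,|\eta_z-\eta'|\,ds\,d\eta'\,db .\tag{11}$$
The parameters range over a bounded set. The density on the right converges boundedly to the intensity of the Poisson tree.

For almost every $(s,\eta',b)$, the new limit trajectory has two properties. It meets that of $z$ only at time $s$, with nonzero relative velocity. It does not meet any other limit trajectory found so far. Indeed, two distinct limit trajectories meet only finitely often, so for almost every $s$ no other one is at the position of $z$. Meetings at times other than $s$ are excluded by non-focusing in Case A. In Case B they are excluded because the velocities that lead from a given spacetime point to a given line form a curve, which is a null set for $n\ge2$.

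For such parameters and small $\varepsilon$, the packet $z'$ has exactly one encounter with $z$ and none with the other packets found. By dominated convergence, the remaining parameters have measure $o(1)$ under (11).

Given the exploration so far, the undiscovered centers are independent. Their law is $f_0$ conditioned to avoid the explored sets, which have measure $O(1/M)$ by (11). The Poisson limit theorem for binomial point processes shows that the new marks converge to a Poisson process with the required intensity, conditionally on the past. The null set argument above also shows that the limit trajectories of two new partners almost surely do not meet. This completes the induction step.

The number of steps is tight. For two roots in Case A we start with two independent Newtonian trajectories, which almost surely do not meet. Skorokhod's representation theorem gives the coupling. $\square$

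**Choice of parameters.** Given $\gamma$, use Lemma 1(b) to choose $L$ with $P(G_L)>1-\gamma/4$ for all $R$. On $G_L$, (S1) and the bound on $\sum W(b)$ allow at most $C_L$ switches. So Lemma 5 with a depth depending only on $L$ covers all packets visited and all their partners. We start the $R$-process at $(z_J,\xi_0)$.

Let $N$ be the number of its encounters, so that $EN\le CR^{n-1}$. Given $R$, choose $\kappa$ such that all relative speeds at these encounters exceed $2\kappa$ with probability at least $1-\gamma/4$. Below, $o(1)$ refers to $\varepsilon\to0$ in probability at fixed $L,R,\kappa$. The constants $C_L$ do not depend on $R$ or $\kappa$.

The encounter times of the Poisson tree are almost surely distinct. So the corresponding actual encounters occupy disjoint intervals, each of duration $O_{R,\kappa}(r)$ in the time $t$.

Define $\xi^*$ by running the rules on the actual packets, starting from $(J,\xi_0)$. Between encounters it follows the drift $w_j$ of its packet $j$. Across an encounter it jumps by the exchange rule, with the data at the entrance time. By Lemma 5 and (S2), on $G_L$ and with probability tending to one, $\xi^*$ makes the same switches as the $R$-process. It also satisfies the bounds in $G_L$ with $2L$ in place of $L$. In Case B the total drift is $O_L(\ell)$ and the densities converge to the frozen ones.

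We compare $\xi^*$ with the Bohmian coordinate $\xi_j$ in the same packet. Put $e=|\xi_j-\xi^*|$. By (9), $e=0$ initially. We argue as long as $e\le1/C_L$ outside the encounters.

**Between encounters.** The packet $j$ is isolated and $g_j(\xi_j)\ge1/(4L)$. So
$$\dot e\le C_Le+|\dot\xi_j-w_j(\xi_j)| .$$
Let $\mathcal E$ be the integral over the window of the sum in Lemma 2(b), with $4L$ in place of $L$. It bounds the total contribution of the last term. Since $\ell\lambda_\varepsilon$ is bounded,
$$\mathbb E'\mathcal E\le C_L(r+1/R).$$

**During an encounter of $j$ with $k$.** The integral over the window of the sum in Lemma 2(c) has expectation $O(r+\delta)$. Hence $\Lambda_{jk}$ changes by $o(1)$ as long as $|\xi_j|\le3R$. Its oscillating term is $o(1)$. The quantities $\omega,g_j,g_k$ change by $o(1)$ during the encounter. With $\beta=\sqrt{R^2-|b|^2}$, the vector $(a_k-a_j)/r$ moves from $b+\beta\omega$ to $b-\beta\omega+o(1)$.

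We use that the integral of any packet density along a ray at distance at least $R/2$ from the origin is $O(R^{-n})$. Let $\zeta$ be the value of $\xi_j$ at the entrance, so that $|\zeta|\le C_L$. Then $F_k(\zeta-b-\beta\omega)$ is such an integral. So, as long as $|\xi_j|\le3R$,
$$\xi_j^\perp=\zeta^\perp+o(1),\qquad F_j(\xi_j)+F_k(\xi_k)=F_j(\zeta)+O(R^{-n})+o(1).\tag{12}$$

Since $g_j\ge1/(4L)$ near $\zeta$, we have
$$1/C_L\le F_j(\zeta)\le m_j(\zeta)-1/C_L .$$
If $\xi_j\cdot\omega=-2R$, the left side of the second equation in (12) is $O(R^{-n})$. If $\xi_j\cdot\omega=2R$, it is at least $m_j(\zeta)-O(R^{-n})-o(1)$. Both are impossible for $R\ge C_L$. So $|\xi_j|<3R$, and (12) holds throughout the encounter.

At the exit, $\xi_k=\xi_j-b+\beta\omega+o(1)$. On the line $\zeta+\mathbb R\omega$, consider the nondecreasing function
$$\mathcal F(\xi)=F_j(\xi)+F_k(\xi-b+\beta\omega).$$
Let $\zeta^+$ be the image of $\zeta$ under the exchange rule. By (S2), $\zeta$ makes the same choice as $\xi^*$.

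- If it stays, put $\xi^\circ=\zeta^+$. Then $F_j(\xi^\circ)=F_j(\zeta)-m_k(\zeta-b)$, and the second term of $\mathcal F(\xi^\circ)$ is $m_k(\zeta-b)-O(R^{-n})$.
- If it switches, put $\xi^\circ=\zeta^++b-\beta\omega$. Then the second term of $\mathcal F(\xi^\circ)$ is $F_j(\zeta)$, and the first is $O(R^{-n})$.

In both cases $\mathcal F(\xi^\circ)=F_j(\zeta)+O(R^{-n})$. The slope of $\mathcal F$ is at least $1/C_L$ within distance $1/C_L$ of $\xi^\circ$. By (12) and monotonicity, at the exit $|\xi_j-\xi^\circ|\le C_LR^{-n}+o(1)$. Together with (S2), this gives
$$e_{\rm exit}\le(1+C_LW(b))\,e_{\rm entrance}+C_LR^{-n}+o(1).$$

**Conclusion.** The product of the factors $1+C_LW(b)$ is at most $\exp(2LC_L)$. Gronwall's inequality therefore gives
$$e\le C_L\big(\mathcal E+NR^{-n}+o(1)\big).$$
Both $\mathcal E$ and $NR^{-n}$ have expectation at most $C_L/R+o(1)$. For large $R$, the right side is thus strictly below the threshold $1/C_L$ assumed above, outside an event of probability $\gamma/4+o(1)$. The argument then extends over the whole window.

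On the resulting event, $X$ stays within $4Rr$ of the packet that carries $\xi^*$. Since $r/\ell\to0$, Lemma 5 gives $\max_s|\hat X-Z^R|=o(1)$ there. For two particles we make the construction (9) conditionally independently and apply the same estimate to each. $\square$

### 5.5. Proof of Lemma 4

We use a resolvent decomposition as in Kipnis and Varadhan [10]. The generator $\mathcal L_R$ of the frozen process is bounded on $L^2(\pi)$. By stationarity,
$$\mathcal D_R(h):=-\langle h,\mathcal L_Rh\rangle=\frac12\int d\pi\int_{|b|<R}(h^+-h)^2f_{t_0}(x_0,\eta')|\eta-\eta'|\,d\eta'\,db ,$$
where $h^+$ is the value of $h$ after the encounter. This form increases with $R$.

We claim that $h$ is constant if $\mathcal D_R(h)=0$ for all $R$. Fix a typical pair $(\eta,\eta')$ and a typical line parallel to $\omega$ with mass $m>0$. On this line write $h=H(F(\xi))$, with $H\in L^2(0,m)$. The staying particles show that, for almost every $b$,
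$$H(s-m'(\xi-b))=H(s)\qquad\text{for almost every }s\in(m'(\xi-b),m).$$
As a function of $b$, $m'(\xi-b)$ is continuous, is not identically zero, and vanishes at infinity. So $H$ has arbitrarily small positive periods and is constant. The same holds on the lines of the second packet.

Any line of the first packet is matched with any line of the second by one value of $b$. If both have positive mass, a positive mass switches between them. So the constants agree for almost every such pair of lines. Since $(\eta,\eta')$ was a typical pair, the claim follows.

Let $\phi$ be a component of $\eta-u_{t_0}(x_0)$, so that $\int\phi\,d\pi=0$. Put $h=(1-K\mathcal L_R)^{-1}\phi$. Then
$$\|h\|^2+K\mathcal D_R(h)=\langle h,\phi\rangle\le\|\phi\|^2 .$$
Along the process,
$$\frac1K\int_0^K\phi\,ds=\frac1K\int_0^Kh\,ds-h|_{s=K}+h|_{s=0}+\mathcal M_K ,$$
where $\mathcal M$ is a martingale with $E\mathcal M_K^2=2K\mathcal D_R(h)$. The $L^2$ norm of the left side is therefore at most $5\langle h,\phi\rangle^{1/2}$.

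Take any sequences $K_i,R_i\to\infty$, and any weak limit point $h_\infty$ of the corresponding functions $h_i$. For each fixed $R$, weak lower semicontinuity gives
$$\mathcal D_R(h_\infty)\le\limsup_i\mathcal D_{R_i}(h_i)=0 .$$
So $h_\infty$ is constant and $\langle h_\infty,\phi\rangle=0$. Hence $\langle h_i,\phi\rangle\to0$, which proves the lemma. $\square$

### 5.6. Proof of the corollary and of Theorem 2

For the corollary, use (9) with $t_0=t$. Lemma 2(a) gives
$$\mathbb E'\,\mathbf 1\{|\xi_J|\le L\}\,|\dot X-\eta_J|\le C(r+L^n\delta).$$
So $(X,\dot X)-(a_J,\eta_J)\to0$ in probability at time $t$. Given the centers, $(a_J,\eta_J)$ is distributed according to their empirical measure at time $t$. This converges to $f_t$ by the law of large numbers. $\square$

In Theorem 2, sufficiency is Theorem 1(i). For necessity, suppose $\lambda_\varepsilon\not\to0$. We pass to a subsequence of one of the three types below and find a limit law that is not concentrated on $\mathcal N$.

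**First type: $\lambda_\varepsilon\to\lambda\in(0,\infty)$.** Shorten the time interval so that $V$ is non-focusing. By Theorem 1(ii) and Lemma 1(c), the limit has a velocity jump with positive probability.

For the other two types we use the virial identity. Suppose a law $\Pi$ is concentrated on $\mathcal N$ and has the marginals $\rho_t$. Its paths, and hence their velocities, are uniformly bounded, and
$$\frac{d^2}{dt^2}\int\frac{|x|^2}2\rho_t\,dx=E_\Pi|\dot\gamma(t)|^2-\int x\cdot\nabla V\,\rho_t\,dx .$$
The classical ensemble is one such law. So every such law satisfies
$$E_\Pi\int_0^T|\dot\gamma|^2dt=\int_0^T\!\!\iint|\eta|^2f_t\,dx\,d\eta\,dt .\tag{13}$$

**Second type: $\lambda_\varepsilon\to\infty$ and $\delta\to0$.** By Theorem 1(iii), the left side of (13) for the limit law is $\int_0^T\int\rho_t|u_t|^2$. This is strictly smaller than the right side, because $f_t$ has a density in $\eta$.

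**Third type: $\delta\ge\delta_0>0$.** Averaging over the phases gives
$$\mathbb E(\|\Psi\|^2-1)^2\le\mathbb E|\langle\psi_{z_1},\psi_{z_2}\rangle|^2\le Cr^n .$$
So we may again use $\mathbb E'$. The same averaging shows that $\mathbb E|\Psi(t)|^2=\mathbb E|\psi_{z_1}(t)|^2$ converges weakly to $\rho_t$, and that $\mathbb E\|p\Psi\|^2\to\iint|\eta|^2f_t$ uniformly in $t$. The laws of $X$ are therefore tight, and each limit law has the marginals $\rho_t$.

With $I=\mathrm{Im}(\bar\Psi p\Psi)$,
$$\mathbb E'|\dot X(t)|^2\le\mathbb E\|p\Psi\|^2-\int\mathbb E\frac{|I|^2}{|\Psi|^2}\,dx .\tag{14}$$
We bound the last integrand from below at fixed $(t,x)$. By (6), the unordered pair $\{j,k\}$ contributes
$$\delta^{-1}\big[(\eta_k-\eta_j)\,\mathrm{Im}(\bar\phi_j\phi_k)+O(rq_jq_k)\big]$$
to $I$. Under the phase average, these contributions are orthogonal to each other and to the diagonal terms. Since $M\to\infty$,
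$$\liminf_{\varepsilon\to0}\mathbb E|I|^2\ge\frac14\iint|\eta-\eta'|^2f_t(x,\eta)f_t(x,\eta')\,d\eta\,d\eta' .$$
The right side is positive wherever $\rho_t(x)>0$.

Khintchine's inequality gives
$$\mathbb E\big(|\Psi|^6+|p\Psi|^6\big)\le C\,\mathbb E\Big(\delta^{-1}\sum_jq_j^2\Big)^3\le C(1+\delta_0^{-2}).$$
So $\mathbb E[|I|^2|\Psi|^2]$ is bounded. By Cauchy–Schwarz,
$$\mathbb E\frac{|I|^2}{|\Psi|^2}\ge\frac{(\mathbb E|I|^2)^2}{\mathbb E[|I|^2|\Psi|^2]},$$
and the lower limit of this is positive on $\{\rho>0\}$.

Now integrate (14) over $t$. Use Fatou's lemma and the lower semicontinuity of $\gamma\mapsto\int_0^T|\dot\gamma|^2$. For every limit law, the left side of (13) is strictly smaller than the right side. So no limit law is concentrated on $\mathcal N$. $\square$
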